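\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[top=1.5in, bottom=1.5in, left=1.2in, right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FS}{FS}
\newcommand\myseq[1]{#1_1,\allowbreak #1_2,\allowbreak\dots}
\newcommand\bbN{\mathbb{N}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}

\title[Proper IP sets and free idempotents]{Proper infinite parallelepiped sets and free idempotent ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a semigroup is a \emph{proper IP} set if it contains all finite
sums of some injective sequence.
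Gadot and Tsaban proved that these sets are partition regular exactly when
the semigroup avoids three explicit types of subsemigroups, and that this is
equivalent to several forms of Hindman's Finite Sums Theorem for injective
sequences.
We give a short, self-contained proof of their theorem.
The main step is a variation on the Ellis--Numakura argument:
if a closed semigroup of ultrafilters has a free member, then it has a free
member $p$ such that either $p+p=p$, or the sums $p+p,\ p+p+p,\dotsc$ form a
finite set of principal ultrafilters.
The first alternative yields the coloring theorems, and the second yields a
forbidden subsemigroup.
\end{abstract}

\maketitle

\section{Introduction}

Many theorems of Ramsey theory say that some notion of largeness cannot be
destroyed by cutting a set into finitely many pieces.
Formally, a family of sets is \emph{partition regular} if, whenever one of its
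members is split into finitely many parts, one of the parts belongs to the
family.
We often view the parts as the colors of a \emph{finite coloring}, and call a
set \emph{monochromatic} if it lies within one part.

Semigroups are written additively, \emph{and are not assumed to be
commutative}.
We write $\bbN=\{1,2,\dotsc\}$, denote by $k\cdot s$ the sum of $k$ copies of
$s$, and use angle brackets for generated subsemigroups.
An \emph{index set} is a nonempty finite subset of $\bbN$.
For index sets $F$ and $G$, the notation $F<G$ means that $\max F<\min G$.
Given a sequence $\myseq{a}$ in a semigroup and an index set
$F=\{i_1<\dotsb<i_m\}$, put $a_F:=a_{i_1}+\dotsb+a_{i_m}$, and let
\[
\FS(\myseq{a}):=\set{a_F}{F\text{ is an index set}}.
\]
The set $\FS(a_1,\dotsc,a_n)$ is defined in the same way, with
$F\subseteq\{1,\dotsc,n\}$.
The sequences $a_{F_1},a_{F_2},\dotsc$ with $F_1<F_2<\dotsb$ are the
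\emph{sumsequences} of $\myseq{a}$.

By Hindman's theorem~\cite{Hind}, every finite coloring of $\bbN$ has a
monochromatic set of the form $\FS(\myseq{a})$.
The ultrafilter proof of Galvin and Glazer~\cite[Theorem~10.3]{GG} works in
every semigroup, but the sequence it produces may merely repeat one idempotent
element.
Two ways to rule this out have been considered~\cite{GT,T}.

\begin{definition}
A subset of a semigroup is a \emph{proper infinite parallelepiped (IP)} set if
it contains $\FS(\myseq{a})$ for an injective sequence $\myseq{a}$.
A sequence $\myseq{a}$ is \emph{proper} if $a_F\neq a_G$ whenever $F<G$.
\end{definition}

Which semigroups have a partition regular family of proper IP sets?
Let $\beta S$ be the semigroup of ultrafilters on a semigroup $S$.
It suffices that the free ultrafilters form a subsemigroup of $\beta S$,
because there are then enough free idempotents for the Galvin--Glazer argument
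(Golan and Tsaban~\cite[Section~1]{GoT};
Andrews and Goldbring~\cite[Section~4]{AG}).
Andrews and Goldbring asked whether this condition is also necessary.
Gadot and Tsaban~\cite{GT} showed that it is not, by finding the exact
obstructions.

\begin{definition}\label{def:forbidden}
A semigroup is \emph{forbidden} if, up to isomorphism, it is of one of these
types:
\begin{enumerate}
\item[(a)] an infinite semigroup $U$ whose sumset $U+U$ is finite;
\item[(b)] the \emph{fan semilattice} $(\bbN,\wedge)$, with $n\wedge n=n$, and
$m\wedge n=1$ for $m\neq n$;
\item[(c)] the set $(\bbN\times\bbN)\cup\{0\}$, with $(n,i)+(n,j)=(n,i+j)$ and
all other sums equal to $0$.
\end{enumerate}
\end{definition}

The main theorem of Gadot and Tsaban~\cite[Theorem~3.14]{GT} asserts that the
proper IP sets in $S$ are partition regular if and only if $S$ has no forbidden
subsemigroup, and gives three more equivalent conditions.
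It is stated in full as Theorem~\ref{thm:main} below.
Their proof, the only one we know of, uses Shevrin's theorem on the unavoidable
subsemigroups of infinite semigroups~\cite{Shev}, together with the theorems of
Hindman and Ramsey.
It passes through a long chain of reductions, involving tail intersections,
maximal absorbing right ideals, three types of sequences, and an embedding into
a cyclic semigroup.

We give a proof that needs none of these theorems or reductions.
Its only prerequisites are Zorn's lemma and the basic properties of $\beta S$.
The idea is to run the Ellis--Numakura proof of the existence of
idempotents~\cite{Ellis,Num} in a closed semigroup that is minimal
\emph{among those containing a free ultrafilter}.
That proof can then break down in only one way, and the ultrafilter responsible
for the breakdown leads directly to a forbidden subsemigroup.

The passage from a free idempotent to a proper sumsequence is the
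Galvin--Glazer argument, in the form used by Tsaban~\cite[Section~3]{T}.
Several ingredients of Section~\ref{sec:partition-regularity} come from Gadot
and Tsaban~\cite{GT}: the relations~\eqref{eq:relations}, the idea of examining
the reversed sums $x_m+x_n$ and the cyclic semigroups $\langle x_n\rangle$, and
the easy implications of the theorem.
The new ingredients are Proposition~\ref{prp:dichotomy}, which delivers those
relations at once, and the ideal $J$ of Proposition~\ref{prp:forbidden}, which
reduces most of the subsequent case analysis to two uses of one claim.

The paper has two further sections.
Section~\ref{sec:free} contains the dichotomy for closed subsemigroups of
$\beta S$, and treats its first alternative.
Section~\ref{sec:partition-regularity} treats the second alternative and
completes the proof of the classification.

\section{Free idempotents and proper sumsequences}
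\label{sec:free}

In this section we isolate the obstacle to finding free idempotents, and recall
how such idempotents produce proper sumsequences.

Let $S$ be a semigroup.
We use the following standard facts~\cite[Chapters~3 and~4]{HS}.
The set $\beta S$ of ultrafilters on $S$ is a compact Hausdorff space, with a
base of clopen sets $\set{p}{A\in p}$ for $A\subseteq S$.
The elements of $S$ are identified with the principal ultrafilters.
They are isolated points, and they form a dense set.
The remaining ultrafilters are \emph{free}, and contain all cofinite sets.
The addition of $S$ extends to an associative operation on $\beta S$, by
\[
A\in p+q\quad\Longleftrightarrow\quad\set{x\in S}{-x+A\in q}\in p,
\]
where $-x+A:=\set{y\in S}{x+y\in A}$.
The maps $q\mapsto q+p$, for $p\in\beta S$, and $q\mapsto s+q$, for $s\in S$,
are continuous.

\begin{proposition}\label{prp:dichotomy}
Let $L$ be a closed subsemigroup of $\beta S$ that is not contained in $S$.
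There is a free ultrafilter $p\in L$ such that one of the following holds:
\begin{enumerate}
\item $p+p=p$;
\item $\set{k\cdot p}{k\ge2}$ is a finite subset of $S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The set $\beta S\setminus S$ is compact.
Thus, if every member of a chain of closed subsemigroups meets this set, then
so does the intersection of the chain.
By Zorn's lemma, there is a minimal closed subsemigroup $K\subseteq L$ among
those containing a free ultrafilter.

For each $p\in K$, the set $K+p$ is a subsemigroup of $K$, and it is closed,
being a continuous image of $K$.
If $K+p\subseteq S$ for some free $p\in K$, then $K+p$ is compact and discrete,
and hence finite.
It contains $k\cdot p$ for all $k\ge2$, so (2) holds.

Otherwise, by the minimality of $K$, every free member of $K$ belongs to the set
\[
G:=\set{q\in K}{K+q=K}.
\]
This set is a subsemigroup.
It is closed, because $K\setminus G$ consists of isolated points.
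By minimality, $G=K$.

Fix a free ultrafilter $p\in K$.
Since $K+p=K$, the set
\[
E:=\set{q\in K}{q+p=p}
\]
is nonempty, and it is a closed subsemigroup of $K$.
Suppose that $E$ contains an element $s\in S$.
Choose $q\in K$ with $q+p=s$.
The set $\set{r\in\beta S}{r+q=s}$ is open, since $s$ is isolated, and
nonempty, since $K+q=K$.
It therefore contains an element $x\in S$, and
\[
p=s+p=x+q+p=x+s\in S,
\]
a contradiction.
Thus the members of $E$ are free, and minimality gives $E=K$.
In particular, $p+p=p$.
\end{proof}

The next lemma is known~\cite{HS,T}.
We include the proof for completeness.

\begin{lemma}\label{lem:GG}
Let $\myseq{a}$ be an injective sequence in $S$.
Put $A_n:=\FS(a_n,a_{n+1},\dotsc)$ and
$L:=\set{p\in\beta S}{A_n\in p\text{ for all }n}$.
Then:
\begin{enumerate}
\item The set $L$ is a closed subsemigroup of $\beta S$, and is not contained
in $S$.
\item If $p\in L$ is a free idempotent and $B\in p$, then $\myseq{a}$ has a
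proper sumsequence $\myseq{b}$ with $\FS(\myseq{b})\subseteq B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set $L$ is closed, and every free ultrafilter that contains the
infinite set $\{\myseq{a}\}$ belongs to $L$.
Let $p,q\in L$.
For each $x\in A_n$ we have $A_m\subseteq -x+A_n$ for all large $m$, and thus
$-x+A_n\in q$.
Hence $A_n\in p+q$ for all $n$.

(2) Let $B_1:=B$.
Suppose that a set $B_n\in p$ and index sets $F_1<\dotsb<F_{n-1}$ have been
chosen, and take $m$ greater than all elements of these index sets.
Since $p+p=p$, we have
\[
\set{x\in B_n\cap A_m}{-x+B_n\in p}\in p.
\]
Pick an element $b_n$ of this set, and write $b_n=a_{F_n}$ with
$\min F_n\ge m$.
Since $p$ is free,
\[
B_{n+1}:=\bigl(B_n\cap(-b_n+B_n)\bigr)\setminus\FS(b_1,\dotsc,b_n)\in p.
\]

The sets $B_n$ decrease, $b_n\in B_n$, and $b_n+B_{n+1}\subseteq B_n$.
By induction on $|G|$, we have $b_G\in B_{\min G}\subseteq B$ for every index
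set $G$.
If $F<G$ and $n=\max F$, then $b_G\in B_{n+1}$ and $b_F\notin B_{n+1}$.
Thus the sumsequence $\myseq{b}$ is proper.
\end{proof}

\section{Forbidden subsemigroups and partition regularity}
\label{sec:partition-regularity}

We now turn the second alternative of Proposition~\ref{prp:dichotomy} into a
forbidden subsemigroup, and deduce the classification.
All ideals are two-sided.

\begin{proposition}\label{prp:forbidden}
Let $p$ be a free ultrafilter on a semigroup $S$ such that
$P:=\set{k\cdot p}{k\ge2}$ is a finite subset of $S$.
Then $S$ has a forbidden subsemigroup.
\end{proposition}

\begin{proof}
If a map $f\colon\beta S\to\beta S$ is continuous and $f(p)$ is isolated, then
$\set{x\in S}{f(x)=f(p)}\in p$.
Since $P$ is a finite set of isolated points, it follows that
\[
A:=\set{x\in S}{x+p=2\cdot p,\text{ and }x+s=p+s,\ s+x=s+p
\text{ for all }s\in P}\in p.
\]
For the same reason, $\set{y\in S}{x+y=2\cdot p}\in p$ for each $x\in A$.
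As the members of $p$ are infinite, we can choose recursively distinct elements
$\myseq{x}\in A$ such that
\begin{equation}\label{eq:relations}
\begin{aligned}
x_n+x_m&=2\cdot p &&(n<m),\\
x_n+k\cdot p=k\cdot p+x_n&=(k+1)\cdot p &&(n\ge1,\ k\ge2).
\end{aligned}
\end{equation}
Thus $P$ is an ideal of the semigroup $T:=\langle\myseq{x}\rangle$.

We may assume that $S$ has no subsemigroup of type~(a).
The set
\[
J:=\set{t\in T}{T+t\subseteq P}
\]
is an ideal of $T$ containing $P$.
Since $J+J\subseteq P$, our assumption implies that $J$ is finite.
Below, a \emph{word} is a finite sum of terms of $\myseq{x}$, in any order and
with repetitions allowed.

\begin{claim}\label{clm:almost-all}
Let $M\subseteq\bbN$.
For each $m\in M$, let $y_m$ be the value of a word that begins with $x_m$.
If $y_m+y_l\in J$ for all $m,l\in M$, then $y_m\in J$ for all but finitely many
$m\in M$.
\end{claim}

\begin{proof}[Proof of the claim]
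The set $U:=J\cup\set{y_m}{m\in M}$ is a subsemigroup with $U+U\subseteq J$,
and is therefore finite.
Thus it suffices to show that an element $t$ that equals $y_m$ for infinitely
many $m$ belongs to $J$.
Given $u\in T$, write $u$ as a word, and let $x_n$ be its last summand.
Choose $m>n$ with $t=y_m$.
Then $u+t$ is the value of a word in which $x_n$ is immediately followed by
$x_m$.
As $x_n+x_m$ belongs to the ideal $P$, so does $u+t$.
\end{proof}

\begin{claim}\label{clm:orthogonal}
There is an infinite set $M\subseteq\bbN$ such that $x_m+x_n\in J$ for all
distinct $m,n\in M$, and $\langle x_m\rangle\cap J=\emptyset$ for all $m\in M$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix $n$.
For all $m,l>n$, we have
\[
(x_m+x_n)+(x_l+x_n)=x_m+2\cdot p+x_n\in J.
\]
By Claim~\ref{clm:almost-all}, $x_m+x_n\in J$ for all large $m$.
Recall that $x_n+x_m\in J$ for all $m>n$, and that $J$ is finite.
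We can thus choose recursively an infinite set $M_0\subseteq\bbN$ such that
$x_m\notin J$ and $x_m+x_n\in J$ for all distinct $m,n\in M_0$.

Let $M_1:=\set{m\in M_0}{\langle x_m\rangle\cap J\neq\emptyset}$.
Since $J$ is an ideal, for each $m\in M_1$ there is a greatest number $j$ with
$j\cdot x_m\notin J$.
Let $y_m:=j\cdot x_m$.
Then $y_m+y_m\in J$ by the choice of $j$, and $y_m+y_l\in J$ for distinct
$m,l\in M_1$ because $x_m+x_l\in J$.
No $y_m$ belongs to $J$, so $M_1$ is finite by Claim~\ref{clm:almost-all}.
Take $M:=M_0\setminus M_1$.
\end{proof}

The finite semigroup $P$ has an idempotent $e=k\cdot p$, where $k\ge2$.
By~\eqref{eq:relations}, adding $k\cdot x_n$ to an element of $P$, on either
side, has the same effect as adding $e$.
In particular, $k\cdot x_n+e=e+k\cdot x_n=e$.
For $n\in M$, let $z_n:=2k\cdot x_n$ and $Z_n:=\langle z_n\rangle$.
Then $Z_n+e=e+Z_n=\{e\}$, and $e\notin Z_n$ by Claim~\ref{clm:orthogonal}.

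Let $m,n\in M$ be distinct.
Since $x_m+z_n\in J$ and $k\ge2$, the element $s:=k\cdot x_m+z_n$ belongs to
$T+J\subseteq P$.
Hence
\[
z_m+z_n=k\cdot x_m+s=e+s=e+k\cdot x_m+z_n=e,
\]
and therefore $Z_m+Z_n=\{e\}$.
It follows that $Z_m$ and $Z_n$ are disjoint, for a common element $u$ would
give $e=u+u\in Z_n$.

If infinitely many of the semigroups $Z_n$ are finite, pick an idempotent in
each of the finite ones.
Together with $e$, these idempotents form a fan semilattice.
Otherwise, infinitely many of the semigroups $Z_n$ are isomorphic to
$(\bbN,+)$, and their union with $\{e\}$ is a semigroup of type~(c).
\end{proof}

Let $\FS_{\ge2}(\myseq{a})$ denote the set of sums $a_F$ with $|F|\ge2$.
One observation accounts for the role of all three forbidden types.

\begin{lemma}\label{lem:obstruction}
If a semigroup has a forbidden subsemigroup, then it has an injective sequence
with no proper sumsequence, and its proper IP sets are not partition regular.
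\end{lemma}

\begin{proof}
There is an injective sequence $\myseq{a}$ for which the set
$D:=\FS_{\ge2}(\myseq{a})$ is finite.
Indeed, any injective sequence will do in type~(a), and we may take $a_n:=n+1$
in type~(b) and $a_n:=(n,1)$ in type~(c).

For a sumsequence $\myseq{b}$ of this sequence, the elements
$b_1+b_2,b_3+b_4,\dotsc$ all lie in $D$.
Two of them coincide, so the sumsequence is not proper.

Next, split the proper IP set $\FS(\myseq{a})$ into the finite set $D$ and the
rest, $C$.
Then $C\subseteq\{\myseq{a}\}$.
For every injective sequence $\myseq{c}$ in $C$, there are $j>1$ and $n<m$ with
$c_1=a_n$ and $c_j=a_m$, and then $c_1+c_j\notin C$.
Thus neither part is a proper IP set.
\end{proof}

We arrive at the classification.
Assertions (1)--(5) are those of Gadot and Tsaban, and assertion~(6) is the
link supplied by the present proof.

\begin{theorem}\label{thm:main}
For every semigroup $S$, these assertions are equivalent:
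\begin{enumerate}
\item The family of proper IP subsets of $S$ is partition regular.
\item Each injective sequence in $S$ admits a proper sumsequence.
\item No subsemigroup of $S$ is of type (a), (b), or (c) in
Definition~\ref{def:forbidden}.
\item Whenever $S$ is finitely colored, each injective sequence in $S$ has an
injective sumsequence $\myseq{b}$ such that $\FS(\myseq{b})$ is monochromatic.
\item Whenever $S$ is finitely colored, each injective sequence in $S$ has a
proper sumsequence $\myseq{b}$ such that $\FS(\myseq{b})$ is monochromatic.
\item Each closed subsemigroup of $\beta S$ that is not contained in $S$ has a
free idempotent.
\end{enumerate}
\end{theorem}

\begin{proof}
$(3\Rightarrow6)$
By Proposition~\ref{prp:forbidden}, the second alternative of
Proposition~\ref{prp:dichotomy} cannot occur.

$(6\Rightarrow5)$
Given an injective sequence, take a free idempotent $p$ in the semigroup $L$ of
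Lemma~\ref{lem:GG}.
Apply part~(2) of that lemma to the color class that belongs to $p$.

$(5\Rightarrow2)$
Use a single color.

$(5\Rightarrow4)$
The terms of a proper sequence are distinct.

$(4\Rightarrow1)$
Let a proper IP set $A$ be split into finitely many parts, and let $\myseq{a}$
be an injective sequence with $\FS(\myseq{a})\subseteq A$.
Color $S$ by these parts and $S\setminus A$.
The sumsequence $\myseq{b}$ provided by (4) satisfies
$\FS(\myseq{b})\subseteq\FS(\myseq{a})\subseteq A$, so its finite sums lie in
one of the parts.

$(1\Rightarrow3)$ and $(2\Rightarrow3)$
These follow from Lemma~\ref{lem:obstruction}.
\end{proof}

The argument also recovers the central lemma of the original
proof~\cite[Lemma~3.3]{GT}, which is used again there to construct disjoint
monochromatic proper IP sets.

\begin{corollary}
In every semigroup, each injective sequence has either a proper sumsequence, or
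an injective sumsequence $\myseq{x}$ such that $\FS_{\ge2}(\myseq{x})$ is
finite.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prp:dichotomy} to the semigroup $L$ of
Lemma~\ref{lem:GG}, obtaining a free ultrafilter $p$.
If $p+p=p$, that lemma gives a proper sumsequence.
Otherwise, choose $\myseq{x}$ as in the first paragraph of the proof of
Proposition~\ref{prp:forbidden}.
Each $x_n$ is picked from a member of $p$, which we may first intersect with
any of the sets $A_m$ of Lemma~\ref{lem:GG}.
We can thus arrange that $\myseq{x}$ is a sumsequence of the given sequence.
By~\eqref{eq:relations}, $\FS_{\ge2}(\myseq{x})$ is contained in the finite set
$P$.
\end{proof}

\end{document}
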